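\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathscr E}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\IV}{\mathrm{IV}}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=4pt}

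\title[A plane cubic model of rank twelve]{A plane cubic model for the elliptic Calabi--Yau threefold of rank twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Burek's theorem that there is a flat elliptic
Calabi--Yau threefold with Mordell--Weil group $\ZZ^{12}$ and
$(h^{1,1},h^{2,1})=(25,1)$. The threefold is obtained as an anticanonical
divisor in a $\PP^2$-bundle over the base, and it has no singularities to
resolve. Its K3 fibration over $\PP^1$ is semistable. This forces the
monodromy on the N\'eron--Severi group to be trivial, and the rank follows.
The proof needs no list of sections and no machine computation. It applies to
every choice of the fixed elliptic curve in Burek's construction.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We give a short proof of the main theorem of Burek \cite{Bu}, which provides an
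elliptic Calabi--Yau threefold of Mordell--Weil rank twelve. Put
\[
 h_z(T)=T\bigl(T+(z^2+1)^2\bigr)\bigl(T+(z^2-1)^2\bigr),
 \qquad \Sigma=\{0,\infty,\pm1,\pm i\}.
\]
The curves $E_z:\eta^2=h_z(\xi)$, $z\notin\Sigma$, form the modular family of
level four. We fix $u\in\CC\setminus\Sigma$ and study the plane cubic
\begin{equation}\label{eq:cubic}
 \Phi:=h_v(\zeta)-t^4h_u(\xi)=0
\end{equation}
over $\CC(v,t)$. For general $v$ it defines Kuwata's elliptic K3 surface
$F^{(4)}_{E_u,E_v}$ over the $t$-line \cite{Ku,KK}.

Burek showed that, for $u=2$, these surfaces sweep out a Calabi--Yau threefold
of rank twelve. The previous record was ten, due to Grassi and Weigand
\cite{GW}; for upper bounds see \cite{GMPSW}. The only proof of his theorem
known to us is the one in \cite{Bu}. It resolves two singular threefolds: a
family of quartics with six singular points, and a Weierstrass model with two
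singular curves and ninety-six nodes. It bounds the rank from below by the
height matrix of twelve sections taken from Kumar and Kuwata \cite{KK}.
Projectivity rests on a table that places a section through each node, and the
Euler characteristic of the flat model is found from the singularities of the
discriminant.

Two observations replace these steps. First, \eqref{eq:cubic} itself extends to
a family of plane cubics over Burek's base whose total space $X$ is smooth. This
family is an anticanonical divisor in a $\PP^2$-bundle, so projectivity,
flatness and the Calabi--Yau conditions come together. Second, the check of
smoothness also shows that the K3 fibration $X\to\PP^1_v$ is semistable: each
singular fiber consists of two elliptic surfaces crossing along a copy of $E_u$.
The local monodromies are therefore unipotent. On the N\'eron--Severi group they
also have finite order, so they act trivially there, and every section of the
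geometric generic K3 fiber is defined over $\CC(v)$. All fibers of
$X\to\PP^1_v$ have Euler characteristic $24$, which gives $e(X)=48$.

The example and its base are Burek's. Our changes of coordinates have the
weights $(1,1,1,2)$ of his blow-up of the quartic model \cite[Section~4]{Bu};
we use them to modify the ambient plane of the cubic. Three short standard
arguments, Propositions~\ref{prop:weierstrass}, \ref{prop:geometric}
and~\ref{prop:picard}, run as in \cite{Bu} and are written out in full. The
geometric rank of $F^{(4)}$ goes back to Inose \cite{In} and Kuwata \cite{Ku}.
Kumar and Kuwata \cite{KK} found, by exhibiting generators, that for
non-isogenous curves its sections are defined over the four-torsion field; we do
not use their result. The splitting of an elliptic K3 surface into two elliptic
surfaces by a blow-up of the base is familiar from F-theory \cite{AM}, and
monodromy on the N\'eron--Severi groups of K3 fibers is studied in \cite{DHNT}.

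To state the theorem, set
\[
 A(z)=z^8+14z^4+1,\qquad B(z)=z(z^4-1),\qquad C(z)=z^{12}-33z^8-33z^4+1,
\]
and define an elliptic curve over $\CC(v,t)$ by
\begin{equation}\label{eq:W}
 \EE:\quad y^2=x^3-27A(u)A(v)t^4x
 +2916\bigl(B(u)^4t^{10}+B(v)^4t^2\bigr)+54C(u)C(v)t^6.
\end{equation}
Regard $(v,t)$ as coordinates on the Hirzebruch surface $\FF_3\to\PP^1_v$, with
coordinates $(1/v,t/v^3)$ near $v=\infty$. Let $\BB$ be the blow-up of $\FF_3$
at the six points of the section $t=0$ that lie over $\Sigma$. Write
$C_+,C_-\subset\BB$ for the strict transforms of the sections $t=0$ and
$t=\infty$.

\begin{Thm}\label{thm:main}
For every $u\in\CC\setminus\Sigma$ there exists a flat morphism $\pi:X\to\BB$
from a smooth projective threefold, having connected fibers and a regular
section, with the following properties.
\begin{enumerate}
\item The canonical bundle of $X$ is trivial, and $H^1(X,\OO_X)=H^2(X,\OO_X)=0$.
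\item The generic fiber is $\EE$, and $\EE(\CC(v,t))\simeq\ZZ^{12}$.
\item Over the generic points of $C_+$ and $C_-$ the fiber is split of type
$\IV$. Over the generic point of any other curve it is geometrically integral.
\item One has $h^{1,1}(X)=25$, $h^{2,1}(X)=1$ and $e(X)=48$.
\end{enumerate}
\end{Thm}

Since $(A(2),B(2),C(2))=(481,30,-4879)$, the case $u=2$ is
\cite[Theorem~1.1]{Bu}. For other values of $u$, Burek constructs a smooth
Calabi--Yau model but not a flat one.

Section~\ref{sec:model} defines $X$ and finds its reducible fibers.
Section~\ref{sec:smooth} proves smoothness and semistability. The Mordell--Weil
group is determined in Section~\ref{sec:MW}, and the Hodge numbers in
Section~\ref{sec:hodge}.

\subsection{Conventions}
We work over $\CC$ and write $e$ for the topological Euler characteristic and
$\rho$ for the Picard number. Fibers and inverse images are scheme-theoretic.
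A morphism from a smooth variety onto a smooth curve is \emph{semistable} if its
fibers are reduced divisors with simple normal crossings. We put
$H_z(T,W)=W^3h_z(T/W)$. The function $j(E_v)$ is nonconstant, because the
Legendre parameter $(v^2+1)^2/(v^2-1)^2$ of $E_v$ is nonconstant.

\section{An anticanonical family of plane cubics}\label{sec:model}

We shall define $X$ as the polar divisor, on a suitable $\PP^2$-bundle over
$\BB$, of the rational four-form
\[
 \Theta=\frac{t\,\dd v\wedge\dd t\wedge\dd\xi\wedge\dd\zeta}{\Phi}.
\]

\subsection{The charts}
Let $v_0\in\Sigma$ be finite, and put $s=v-v_0$ and
$V=(\PP^1\setminus\Sigma)\cup\{v_0\}$. Two roots of $h_v$ meet at $v_0$, and
their difference has a double zero. Explicitly,
\begin{equation}\label{eq:factor}
 h_v(\zeta)=(\zeta+\gamma)(\zeta+\gamma+\lambda s^2)(\zeta+\gamma+\mu),
\end{equation}
where
\[
 (\gamma,\lambda,\mu)=
 \begin{cases}
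 \bigl((v^2-1)^2,\ 4,\ -(v^2-1)^2\bigr)&\text{if }v_0=0,\\
 \bigl(0,\ (v+v_0)^2,\ (v^2+v_0^2)^2\bigr)&\text{if }v_0^4=1.
 \end{cases}
\]
The functions $\lambda$, $\mu$ and $\mu-\lambda s^2$ are units on $V$, and
$\gamma$ is either zero or a unit.

The part of $\BB$ over $V$ is covered by the two charts $U_+,U_0$ of the blow-up
of $s=t=0$ and by a chart $U_-$ around $t=\infty$. Over each we choose affine
fiber coordinates $(x_1,x_2)$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
 \text{chart}&\text{base coordinates}&(x_1,x_2)\\ \hline
 U_+&(s,\tau),\quad \tau=t/s&\bigl(\tau\xi,\ (\zeta+\gamma)/s^2\bigr)\\
 U_0&(\sigma,t),\quad \sigma=s/t&\bigl(\xi,\ (\zeta+\gamma)/t^2\bigr)\\
 U_-&(s,r),\quad r=1/t&(\xi,\ r\zeta)
\end{array}
\]
Here $C_+=\{\tau=0\}$ and $C_-=\{r=0\}$, and $U_0$ is the complement of these
two curves over $V$. By \eqref{eq:factor}, the functions $\Phi/s^4$,
$\Phi/t^4$, $\Phi/t^4$ are, in this order, the values at $x_0=1$ of the cubic
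forms
\begin{equation}\label{eq:G}
\begin{aligned}
 G_+&=x_2(x_2+\lambda x_0)(s^2x_2+\mu x_0)-\tau H_u(x_1,\tau x_0),\\
 G_0&=x_2(x_2+\lambda\sigma^2x_0)(t^2x_2+\mu x_0)-H_u(x_1,x_0),\\
 G_-&=rH_v(x_2,rx_0)-H_u(x_1,x_0).
\end{aligned}
\end{equation}

The involution
\[
 \iota:(v,t,\xi,\zeta)\longmapsto(1/v,\ t/v^3,\ \xi,\ \zeta/v^4)
\]
induces an automorphism of $\BB$ and satisfies $\iota^*\Phi=v^{-12}\Phi$ and
$\iota^*\Theta=-\Theta$. We define the charts and coordinates for $v_0=\infty$
by pulling back those for $v_0=0$ along $\iota$. A calculation within these
charts therefore has to be made only for finite $v_0$.

\subsection{The threefold}

\begin{Lem}\label{lem:bundle}
The products $U\times\PP^2$, with $U$ running through the charts above and with
fiber coordinates $[1:x_1:x_2]$, glue to the projectivization $P\to\BB$ of a
vector bundle of rank three.
\end{Lem}
\begin{proof}
It suffices to show that the free $\OO_U$-modules
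$\langle1,x_1,x_2\rangle\subset\CC(v,t,\xi,\zeta)$ agree on overlaps. On
$U_+\cap U_0$ the generators differ by the units $1,\tau,\tau^2$. On
$U_+\cap U_-$ and $U_0\cap U_-$ the function $t$ is a unit, and both modules
equal $\langle1,\xi,\zeta\rangle$. Charts belonging to different points of
$\Sigma$ meet only over $\PP^1\setminus\Sigma$, where $v$ and every $s$ are
units. There each of the modules, including those for $v_0=\infty$, equals
$\langle1,t\xi,\zeta\rangle$ where $t\ne\infty$ and
$\langle1,\xi,\zeta/t\rangle$ where $t\ne0$.
\end{proof}

\begin{Pro}\label{prop:model}
The forms \eqref{eq:G} define an anticanonical divisor $X\subset P$. The
projection $\pi:X\to\BB$ is flat, its fibers are connected, and the point
$\xi=\zeta=0$ of its generic fiber \eqref{eq:cubic} extends to a regular
section.
\end{Pro}
\begin{proof}
On $U_+,U_0,U_-$, the Jacobian of the two base coordinates and $x_1,x_2$ with
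respect to $(v,t,\xi,\zeta)$ is $t/s^4$, $t/t^4$, $-t/t^4$, respectively. On a
chart with base coordinates $(s_1,s_2)$ and cubic form $G$ we thus have
\[
 \Theta=\pm\frac{\dd s_1\wedge\dd s_2\wedge\dd x_1\wedge\dd x_2}{G(1,x_1,x_2)}.
\]
The form $\dd x_1\wedge\dd x_2$ has a triple pole along $x_0=0$, and the
denominator is the function $G/x_0^3$. Hence the divisor of $\Theta$ on
$U\times\PP^2$ is $-\{G=0\}$. The local hypersurfaces therefore glue to a
divisor $X$, and $K_P\sim-X$.

The coefficient of $x_0^2x_2$ in $G_+$ is the unit $\lambda\mu$, and that of
$x_1^3$ in $G_0$ and $G_-$ is $-1$. So every fiber is a plane cubic, and $\pi$
is flat with connected fibers. The point $\xi=\zeta=0$ is $[1:0:0]$ over $U_-$,
and also over $U_+$ and $U_0$ if $\gamma=0$. If $\gamma$ is a unit, it is
$[s^2:0:\gamma]$ over $U_+$ and $[t^2:0:\gamma]$ over $U_0$. All these
expressions define morphisms.
\end{proof}

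\begin{Lem}\label{lem:fibers}
Every fiber of $\pi$ over $C_\pm$ consists of three distinct concurrent lines,
and over the generic point each line is defined over $\CC(C_\pm)$. Outside
$C_+\cup C_-$, all but finitely many fibers are integral.
\end{Lem}
\begin{proof}
Over $C_+$ the cubic is $x_2(x_2+\lambda x_0)(s^2x_2+\mu x_0)=0$. Its three
lines pass through $[0:1:0]$, and they are distinct because
$\lambda\mu(\mu-\lambda s^2)\ne0$. Over $C_-$ the cubic is $H_u(x_1,x_0)=0$,
which consists of three distinct lines through $[0:0:1]$.

Now consider a point of $U_0$. If $t=0$, the fiber is the Weierstrass cubic
$\mu x_2(x_2+\lambda\sigma^2)=h_u(x_1)$, which is integral. If $t\ne0$, it is
the projective closure of \eqref{eq:cubic}. Suppose that this cubic is not
integral. Then it contains a line, necessarily of the form $\zeta=m\xi+n$, and
\[
 h_v(m\xi+n)=t^4h_u(\xi).
\]
Thus $m^3=t^4$, and $\xi\mapsto m\xi+n$ carries the roots of $h_u$ onto those of
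$h_v$. In particular $v\notin\Sigma$ and $j(E_v)=j(E_u)$, which leaves finitely
many $v$. For each of them there are at most six such affine maps, hence
finitely many $t$.
\end{proof}

\section{Smoothness and the K3 fibration}\label{sec:smooth}

Let $f:X\to\BB\to\PP^1_v$ be the composite. The fiber of $\BB$ over a point
outside $\Sigma$ is a smooth rational curve. The fiber over $v_0\in\Sigma$ is a
pair of $(-1)$-curves, given in $U_0$ by $s=\sigma t=0$. Over their common point
lies the cubic
\begin{equation}\label{eq:double}
 \mu(v_0)\,x_0x_2^2=H_u(x_1,x_0),
\end{equation}
which is smooth and isomorphic to $E_u$.

\begin{Lem}\label{lem:surfaces}
If $R$ is a component of a fiber of $\BB\to\PP^1_v$, then $S_R=\pi^{-1}(R)$ is a
smooth surface.
\end{Lem}
\begin{proof}
A singular point of $S_R$ must be singular on its cubic. Over $R\cap C_+$ and
$R\cap C_-$ this leaves the common point of the three lines. There $\tau$,
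respectively $r$, is a coordinate on $R$, and $\partial G_+/\partial\tau=-1$,
respectively $\partial G_-/\partial r=1$. So $S_R$ is smooth over $C_\pm$.

The rest of $R$ is a line $v=\text{const}\notin\Sigma$ with $t\ne0,\infty$, or
one of the axes $\sigma=0$ and $t=0$ of $U_0$. In the first case we use
$(x_1,x_2)=(\xi,\zeta)$ as fiber coordinates. The equations of $S_R$ in the
three cases are
\begin{alignat}{2}
 t^{-4}H_v(x_2,x_0)&=H_u(x_1,x_0),&\qquad&t\in\CC^*,\label{eq:Sa}\\
 x_2^2(t^2x_2+\mu x_0)&=H_u(x_1,x_0),&&t\in\CC,\label{eq:Sb}\\
 \mu x_0x_2(x_2+\lambda\sigma^2x_0)&=H_u(x_1,x_0),&&\sigma\in\CC,\label{eq:Sc}
\end{alignat}
where $\lambda$ and $\mu$ are now nonzero constants. Since \eqref{eq:double} is
smooth, we may assume that the parameter $t$ or $\sigma$ is nonzero. The
derivative in the parameter is then a nonzero multiple of $H_v(x_2,x_0)$,
$x_2^3$ or $x_0^2x_2$. In each case the left side of the equation vanishes
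wherever this derivative does. A singular point therefore satisfies
$H_u=\partial H_u/\partial x_1=0$. As $h_u$ is monic with simple roots, this
forces $x_0=x_1=0$. But $[0:0:1]$ lies on neither \eqref{eq:Sa} nor
\eqref{eq:Sb}, and for \eqref{eq:Sc} the derivative in $x_0$ at this point is
$\mu\ne0$.
\end{proof}

\begin{Pro}\label{prop:CY}
The threefold $X$ is smooth, projective and irreducible, with $K_X\sim0$ and
$H^1(X,\OO_X)=H^2(X,\OO_X)=0$.
\end{Pro}
\begin{proof}
Every point of $X$ lies on one of the smooth Cartier divisors $S_R$, so $X$ is
smooth. It is connected because $\BB$ and the fibers of $\pi$ are, and it is
projective because $P$ is. Adjunction gives $K_X\sim0$. Since $P$ is a smooth
rational fourfold, $H^j(\OO_P)=0$ for $j>0$, and dually $H^j(\omega_P)=0$ for
$j<4$. The vanishing now follows from
$0\to\omega_P\to\OO_P\to\OO_X\to0$.
\end{proof}

\begin{Pro}\label{prop:semistable}
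The morphism $f$ is semistable, and its fibers outside $\Sigma$ are K3 surfaces.
Every fiber of $f$ has Euler characteristic $24$, and $e(X)=48$.
\end{Pro}
\begin{proof}
By Lemma~\ref{lem:surfaces}, the fibers outside $\Sigma$ are smooth, and each
fiber over $\Sigma$ is the sum of two smooth surfaces. These meet along the
curve \eqref{eq:double}. They do so transversally, because $\pi$ is smooth along
that curve. Hence $f$ is semistable.

Each $S_R\to R$ is an elliptic surface with a section. If $F$ is its fiber
class, adjunction gives $K_{S_R}\sim S_R|_{S_R}\sim(R^2)F$. In particular it is
relatively minimal, so the canonical bundle formula \cite[Theorem~6.8]{SS} reads
$K_{S_R}\sim(\chi(\OO_{S_R})-2)F$. Together with Noether's formula this yields
\[
 \chi(\OO_{S_R})=2+R^2,\qquad e(S_R)=12(2+R^2).
\]
For $R^2=0$ the surface is K3. A fiber over $\Sigma$ has Euler characteristic
$12+12-e(E_u)=24$. Consequently $e(X)=24\,e(\PP^1)=48$.
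\end{proof}

\section{The generic fiber and its Mordell--Weil group}\label{sec:MW}

\subsection{The Weierstrass equation}
We use the classical formula of Hermite and Weil \cite{We,AKM}. Over a field of
characteristic zero, a curve $\eta^2=q_4m^4+q_3m^3+q_2m^2+q_1m+q_0$ of genus one
has Jacobian $y^2=x^3-27Ix-27J$, where
\[
 I=12q_4q_0-3q_3q_1+q_2^2,\qquad
 J=72q_4q_2q_0+9q_3q_2q_1-27q_4q_1^2-27q_3^2q_0-2q_2^3.
\]

\begin{Pro}\label{prop:weierstrass}
The generic fiber of $\pi$, with origin $\xi=\zeta=0$, is isomorphic to $\EE$
over $\CC(v,t)$.
\end{Pro}
\begin{proof}
Since $X$ is smooth, the generic fiber is a smooth cubic. It has a rational
point, so it is isomorphic to its Jacobian. Write $h_z(T)=T(T^2+a_zT+b_z)$, so
that
\[
 a_z=2(z^4+1),\qquad b_z=(z^4-1)^2,\qquad d_z:=a_z^2-4b_z=16z^4.
\]
Put $\theta=t^4$ and $\zeta=m\xi$. After division by $\xi$, equation
\eqref{eq:cubic} becomes
\[
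 (m^3-\theta)\xi^2+(a_vm^2-a_u\theta)\xi+(b_vm-b_u\theta)=0.
\]
Taking the discriminant in $\xi$, we see that the cubic is birational to
\[
 \eta^2=d_vm^4+4b_u\theta m^3-2a_ua_v\theta m^2+4b_v\theta m+d_u\theta^2.
\]
For this quartic,
\begin{align*}
 I&=16(a_u^2-3b_u)(a_v^2-3b_v)\theta^2,\\
 J&=-432\bigl(d_ub_u^2\theta^4+d_vb_v^2\theta^2\bigr)
    -32a_u(2a_u^2-9b_u)\,a_v(2a_v^2-9b_v)\theta^3.
\end{align*}
Moreover $a_z^2-3b_z=A(z)$, $d_zb_z^2=16B(z)^4$ and $a_z(2a_z^2-9b_z)=-2C(z)$.
Replacing $(x,y)$ by $(4t^2x,8t^3y)$ in $y^2=x^3-27Ix-27J$ now gives
\eqref{eq:W}.
\end{proof}

\subsection{The geometric Mordell--Weil group}
Let $k$ be an algebraic closure of $\CC(v)$ and let $S/k$ be the geometric
generic fiber of $f$. It is an elliptic K3 surface with generic fiber
$\EE/k(t)$. By Lemma~\ref{lem:fibers}, its reducible fibers are two fibers of
type $\IV$. As $k$ is abstractly isomorphic to $\CC$, results on complex
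surfaces apply to $S$.

We recall that two projective K3 surfaces related by a dominant rational map
have the same Picard number \cite[Corollary~1.2]{In}. Indeed, $22-\rho$ is the
dimension of the smallest rational subspace of $H^2$ whose complexification
contains $H^{2,0}$. Pullback to a smooth model of the graph, which is a blow-up
of the source, identifies these subspaces for the two surfaces.

\begin{Pro}\label{prop:geometric}
One has $\EE(k(t))\simeq\ZZ^{12}$.
\end{Pro}
\begin{proof}
The Kummer surface of $E_u\times E_v$ is birational to
$h_v(\zeta)=w^2h_u(\xi)$, where $w$ is the ratio of the two $\eta$-coordinates.
So $S$ dominates it through $w=t^2$, and
\[
 \rho(S)=16+\rho(E_u\times E_v)=18+\rk\Hom(E_u,E_v).
\]
Every finite subgroup of $E_u(k)$ lies in $E_u(\CC)$, so a curve isogenous to
$E_u$ over $k$ has constant $j$-invariant. Hence $\Hom(E_u,E_v)=0$ and
$\rho(S)=18$.

Restricting a divisor to the generic fiber and adding up its points defines a
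surjection
\begin{equation}\label{eq:NSMW}
 \NS(S)\longrightarrow\EE(k(t)).
\end{equation}
Its kernel is spanned by the zero section and the fiber components
\cite[Theorem~1.3]{Sh}, and has rank $2+2+2$. Thus $\EE(k(t))$ has rank twelve.
A fiber of type $\IV$ contributes at most $2/3$ to the correction term in the
height formula \cite[Theorem~8.6]{Sh}. A section $Q$ other than the zero section
$O$ therefore has height at least $4+2(Q\cdot O)-4/3>0$, and is not torsion.
\end{proof}

\subsection{Monodromy}
It remains to descend from $k$ to $\CC(v)$. We use the monodromy theorem in the
following form: for a projective semistable family over a disc, the monodromy on
the rational cohomology of a smooth fiber is unipotent \cite{La,Mo}.

\begin{Pro}\label{prop:rank}
The group $\Gamma=\Gal(k/\CC(v))$ acts trivially on $\NS(S)$. Consequently
\[
 \EE(\CC(v,t))=\EE(k(t))\simeq\ZZ^{12}.
\]
\end{Pro}
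\begin{proof}
The lattice $\NS(S)$ is generated by finitely many divisors, all defined over
some finite extension of $\CC(v)$. So $\Gamma$ acts on it through a finite
group.

Fix a prime $\ell$. The cycle class embeds $\NS(S)$ equivariantly in
$H^2_{\text{\'et}}(S,\QQ_\ell)$; the Tate twist is trivial because
$\CC\subset\CC(v)$. The morphism $f$ is smooth and proper over
$\PP^1\setminus\Sigma$. By base change and comparison with singular cohomology,
$\Gamma$ acts on this space through the profinite completion of
$\pi_1(\PP^1\setminus\Sigma)$, and loops act by their usual monodromy. Hence the
finite image of $\Gamma$ in $\operatorname{Aut}\NS(S)$ is generated by loops
around the six points of $\Sigma$. Each of these loops acts unipotently, by
Proposition~\ref{prop:semistable} and the monodromy theorem. A unipotent
automorphism of finite order of a lattice is the identity, so $\Gamma$ acts
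trivially.

The surjection \eqref{eq:NSMW} is equivariant, since the zero section is defined
over $\CC(v)$. Thus $\Gamma$ fixes every point of $\EE(k(t))$, and the
coordinates of such a point lie in $k(t)^\Gamma=\CC(v,t)$. Now apply
Proposition~\ref{prop:geometric}.
\end{proof}

\section{Hodge numbers}\label{sec:hodge}

The Picard number is given by the Shioda--Tate--Wazir formula \cite{Wa}, whose
proof takes a few lines in our case.

\begin{Pro}\label{prop:picard}
The group $\Pic(X)$ has rank $25$.
\end{Pro}
\begin{proof}
Since $X$ is smooth, restriction to the generic fiber maps $\Pic(X)$ onto
$\Pic(\EE)\simeq\ZZ\oplus\EE(\CC(v,t))$, which has rank thirteen. The kernel is
the group of divisors not dominating $\BB$, modulo divisors of rational
functions on $\BB$. By flatness, every prime divisor not dominating $\BB$ is a
component of $\pi^*D$ for an irreducible curve $D\subset\BB$. By
Lemma~\ref{lem:fibers}, $\pi^*D$ is prime for $D\ne C_\pm$, while $\pi^*C_+$ and
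$\pi^*C_-$ are each a sum of three distinct prime divisors. These divisors
therefore generate a group $\pi^*\Div(\BB)\oplus\ZZ^4$, and the kernel is
$\Pic(\BB)\oplus\ZZ^4$. As $\rho(\BB)=8$, the rank of $\Pic(X)$ is $13+8+4=25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi:X\to\BB$ be the family of cubics of Proposition~\ref{prop:model}. It is
flat, with connected fibers and a regular section. Proposition~\ref{prop:CY}
shows that $X$ is smooth and projective and proves (i). Assertion (ii) combines
Propositions~\ref{prop:weierstrass} and~\ref{prop:rank}. Because $X$ is smooth
and $K_X\sim0$, it is the minimal regular model of $\EE$ at the generic point of
every curve in $\BB$; so (iii) follows from Lemma~\ref{lem:fibers}. By (i) and
the exponential sequence, $\Pic(X)\simeq H^2(X,\ZZ)$ and $h^{2,0}(X)=0$. Hence
$h^{1,1}(X)=25$ by Proposition~\ref{prop:picard}.
Proposition~\ref{prop:semistable} gives
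$48=e(X)=2\bigl(h^{1,1}(X)-h^{2,1}(X)\bigr)$, and therefore $h^{2,1}(X)=1$.
\end{proof}

\end{document}
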